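\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\num}{num}
\DeclareMathOperator{\Lap}{Lap}
\DeclareMathOperator{\stage}{stage}

\title{\textbf{Testing BFS, Prim and Dijkstra Numberings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph traversal numbers the vertices in the order in which it visits them. Czumaj, Sohler and Walzer introduced a bounded degree model in which a tester can read the number of a vertex but cannot look up a vertex by its number. They proved that testing depth-first search numberings takes $\Theta(n^{1/3})$ queries, and asked which numberings can be tested in sublinear time.

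We determine the exponent of the query complexity for the other three textbook traversals. For \emph{breadth-first search} and for \emph{Prim's algorithm} it is $1/2$: we give testers with $O(\sqrt n)$ queries and prove that $n^{1/2-o(1)}$ queries are needed. For \emph{Dijkstra's algorithm} it is $1$: every tester needs $n^{1-o(1)}$ queries. The lower bounds hold for adaptive testers with two-sided error, on graphs of degree $3$, and for an absolute constant $\eps$. We also show that LexBFS and LexDFS have the exponents of BFS and DFS.
\end{abstract}

\section{Introduction}

\emph{Breadth-first search (BFS)}, \emph{depth-first search (DFS)}, \emph{Prim's algorithm} and \emph{Dijkstra's algorithm} are the four standard graph traversals \cite{CLRS22}. Each grows a set of visited vertices one vertex at a time, and they differ only in the rule that selects the next vertex. The same is true of the lexicographic searches LexBFS \cite{RTL76} and LexDFS \cite{CK08}.

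\begin{definition}[\textbf{Traversal numberings}]\label{def:num}
Let $G=(V,E)$ be an undirected graph on $n$ vertices, with positive integer edge weights $\omega$ in the case of Prim and Dijkstra. In step $t=1,\dots,n$ a traversal gives the label $t$ to an unlabeled vertex. A \emph{candidate} is an unlabeled vertex with a labeled neighbor. If there is no candidate, any unlabeled vertex may be taken, and it becomes the source. Otherwise a candidate $v$ is taken as follows, with ties broken arbitrarily.
\begin{itemize}
\item \emph{BFS} minimizes the smallest label adjacent to $v$. \emph{DFS} maximizes the largest one.
\item \emph{LexBFS} takes a candidate that is not beaten, where $w$ \emph{beats} $v$ if the smallest label adjacent to exactly one of them is adjacent to $w$. \emph{LexDFS} uses the largest such label instead.
\item \emph{Prim} minimizes $\omega(u,v)$ over labeled neighbors $u$. \emph{Dijkstra} minimizes $\dist(u)+\omega(u,v)$, where $\dist$ is the distance from the current source.
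\end{itemize}
A bijection $\num\colon V\to\{1,\dots,n\}$ is a \emph{valid numbering} for a traversal if some run produces it.
\end{definition}

One can check a numbering exactly by replaying the traversal. Czumaj, Sohler and Walzer \cite{CSW25} asked how much of the graph must be read for an approximate check. Their model extends the bounded degree model of property testing \cite{GR02} by queries for the label of a given vertex. They settled the case of DFS, as the first step of a program to find out which numberings can be tested in sublinear time.

We carry out this program for all traversals in Definition~\ref{def:num}. In the following table, the degree bound and the distance parameter $\eps$ are constants, and $\delta>0$ is arbitrary. The value of $\eps$ in the lower bounds does not depend on $\delta$.
\begin{center}
\begin{tabular}{llll}
numbering & lower bound & upper bound & reference\\\hline
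DFS & $\Omega(n^{1/3})$ & $O(n^{1/3})$ & \cite{CSW25}\\
LexDFS & $\Omega(n^{1/3})$ & $O(n^{1/3})$ & Section~\ref{sec:lex}, using \cite{CSW25}\\
BFS, LexBFS, Prim & $\Omega(n^{1/2-\delta})$ & $O(\sqrt n)$ & Theorems~\ref{thm:bfs-lb} and~\ref{thm:ub}\\
Dijkstra & $\Omega(n^{1-\delta})$ & $O(n)$ (trivial) & Theorem~\ref{thm:dij}
\end{tabular}
\end{center}
Thus a queue is polynomially harder to test than a stack. Moreover, the small change of key that turns Prim's algorithm into Dijkstra's rules out every polynomial saving over reading the whole input.

Our main result is the lower bound for Dijkstra (Section~\ref{sec:dij}). In a bad instance, many pairs of consecutive vertices are in the wrong order. Such pairs are easy to sample, but comparing the two distances requires a cycle of tight edges. We hide the tight edges among decoys whose slacks have many different scales. A tester learns about one scale only by closing cycles at the previous scale, and we show that the number of such cycles drops by a polynomial factor from each scale to the next.

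The lower bound for BFS and Prim (Section~\ref{sec:bfs-lb}) has to defeat the strategy that works for DFS, which is to sample $n^{1/3}$ vertices and walk from one sample to a nearby one. We use about $\sqrt n$ parallel strands whose positions drift randomly, with large drifts changing quickly and small drifts changing slowly. The tester then cannot tell which of its samples lie on neighboring strands.

The testers (Section~\ref{sec:ub}) sample vertices and look for conflicting pairs. Here the work lies in repairing a graph with few conflicts without exceeding the degree bound.

\subsection{Related work}

Checking the output of an algorithm in sublinear time goes back to spot-checkers \cite{EKKRV00}. Characterizations and exact recognition of search orders are studied in \cite{CK08,CDHMM16}. We know of no earlier testing bound for any numbering in the table other than DFS. Like \cite{CSW25}, our testers rely on a large matching of conflicting pairs, an argument from monotonicity testing \cite{FLNRRS02}.

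Several ingredients of our lower bounds have precedents. Behnezhad, Roghani and Rubinstein \cite{BRR24} hide edges in a hierarchy of decoys to prove lower bounds for estimating the size of a matching. Czumaj, Peng and Wang \cite{CPW26} use such a hierarchy to show that testing directed acyclicity needs $\Omega(n^{1-\delta})$ queries, improving on \cite{BR02,CRSS22}. In their theorem the tester sees only outgoing edges and $\eps$ depends on $\delta$. Our tester can follow edges in both directions, and it sees labels and weights that are correlated with the hierarchy, so we need a different construction and analysis. The idea of revealing hidden edge types after collisions appears in \cite{CRSS22}, and Lemma~\ref{lem:dij-far} adapts the proof in \cite{BR02} that random digraphs are far from acyclic. Our use of Laplace noise is borrowed from differential privacy \cite{DMNS06}. Random shifts on several scales were used in lower bounds for Dyck languages \cite{FMS18}.

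\section{Preliminaries: The model}

We use the model of \cite{CSW25}. The input is a graph on $n$ vertices of maximum degree at most $d$, where $d\ge3$ is a constant, together with a bijection $\num\colon V\to[n]$. Vertices are accessed by IDs from $[n]$, which need not be related to their labels. There are two kinds of queries.
\begin{itemize}
\item A \textbf{neighbor query} returns the $i$th neighbor of a given vertex, and the weight of that edge if the graph is weighted.
\item A \textbf{label query} returns $\num(v)$ for a given vertex $v$.
\end{itemize}
No query returns the vertex with a given label.

An \emph{edit} inserts, deletes or reweights one edge, and it \emph{touches} the two ends of that edge. The input is \emph{$\eps$-far} from valid if more than $\eps n$ edits are needed to obtain a graph of maximum degree at most $d$ for which $\num$ is valid. An \emph{$\eps$-tester} accepts valid inputs and rejects $\eps$-far inputs, each with probability at least $2/3$. It has \emph{one-sided error} if it never rejects a valid input. The bad instances in Sections~\ref{sec:dij} and~\ref{sec:bfs-lb} remain far even if the edits may ignore the degree bound.

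In the analysis we identify each vertex with its label. ``With high probability'' (w.h.p.) means with probability $1-o(1)$.

\section{Basic properties of traversal numberings}

Let $N^-(v)$ be the set of neighbors of $v$ that are smaller than $v$. If it is empty, then $v$ is a \emph{root}, and we put $p(v)=v$ and $\kappa(v)=\infty$. Otherwise we put
\[
p(v)=\min N^-(v),\qquad \kappa(v)=\min\{\omega(u,v):u\in N^-(v)\}.
\]
A pair $v<w$ is a \emph{Prim conflict} if $w$ has a neighbor $u<v$ with $\omega(u,w)<\kappa(v)$.

\begin{lemma}\label{lem:char}
\begin{enumerate}
\item[(i)] The numbering is valid for BFS if and only if $p$ is nondecreasing.
\item[(ii)] It is valid for Prim if and only if there is no Prim conflict.
\item[(iii)] It is valid for Dijkstra if and only if every component is an interval on which the distance from its first vertex is nondecreasing. In that case $\dist(v-1)\le\dist(v)$ for every non-root $v$, and $\dist(v)=\dist(u)+\omega(u,v)$ whenever $N^-(v)=\{u\}$.
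\end{enumerate}
\end{lemma}

\begin{proof}
Step $v$ breaks the BFS rule exactly when some $w>v$ has $p(w)<p(v)$. It breaks the Prim rule exactly when some pair $v<w$ is a Prim conflict. The equivalence in (iii) is the standard invariant of Dijkstra's algorithm. Since weights are positive, the predecessor of a non-root $v$ on a shortest path is strictly closer to the source, so it lies in $N^-(v)$.
\end{proof}

\section{Testing Dijkstra numbering requires $n^{1-o(1)}$ queries}\label{sec:dij}

\begin{theorem}\label{thm:dij}
There is an absolute constant $\eps_0>0$ such that, for every $0<\delta<1$, every $\eps_0$-tester for Dijkstra numberings makes $\Omega(n^{1-\delta})$ queries. This holds for graphs of maximum degree $3$ with integer weights at most $n^{O(1/\delta)}$.
\end{theorem}

\subsection{Construction of good and bad random labeled graphs}

Fix $0<\eta<1/10$, let $n$ be large, and put
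\begin{gather*}
k=\lceil2/\eta\rceil+1,\qquad \beta=\eta/1000,\qquad L=\lfloor n^\eta\rfloor,\qquad D=2kL,\qquad r=\lceil n^\beta\rceil,\qquad \Delta=L^2,\\
W=2\lfloor n/(6\Delta)\rfloor,\qquad m=W\Delta,\qquad q=\lfloor W/L^3\rfloor,\qquad H_j=n^{10(k-j)}\quad(-1\le j\le k).
\end{gather*}
Then $n/4\le m\le n/3$ and $q=\Theta(n^{1-5\eta})$. Let $\Lap(H)$ be the distribution on $\mathbb Z$ with $\Pr[z]\propto e^{-|z|/H}$. Shifting $z$ by $a$ changes its probability by a factor of at most $e^{|a|/H}$. Also, $\Ex\, e^{|z|/(2H)}=\coth\frac1{4H}/\coth\frac1{2H}\le2$.

\paragraph{The network.}
We first build a layered multigraph. Each of the layers $0,\dots,D$ has $W$ \emph{ordinary nodes}, and layer $D+1$ has $m/2$ nodes called \emph{ties}. An ordinary node outside layer $0$ has $r$ in-ports. An ordinary node has $r$ out-ports, except in layer $D$, where it has $\Delta$. A tie has a first and a second in-port. Independently for each $i$, the out-ports of layer $i$ are matched to the in-ports of layer $i+1$ by a uniformly random bijection. The resulting edges are \emph{tie edges} if they end at a tie, and \emph{wires} otherwise.

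\paragraph{Costs.}
Nodes in layer $0$ have \emph{potential} $\phi=0$. All other nodes have independent potentials from $\Lap(H_{-1})$. Every edge $e$ has a \emph{level} $\lambda_e\in\{0,\dots,k\}$ and a \emph{slack} $s_e$. We regard both as attached to the in-port of $e$, so they are independent of the matchings.
\begin{itemize}
\item Wires have independent levels with $\Pr[\lambda_e\ge j]=n^{\beta^{j+1}-\beta}$. A wire of level $j<k$ has independent slack $nH_j+\Lap(H_j)$. A wire of level $k$ has slack $0$.
\item Tie edges have level $k$. In the \emph{good} family $G_n$, the first and second edge of every tie have slacks $0$ and $1$. In the \emph{bad} family $B_n$ they have slacks $1$ and $0$.
\end{itemize}
This is the only difference between the families. For an edge $e$ from $u$ to a node $v$ in the next layer, write $\partial\phi(e)=\phi(v)-\phi(u)$. The \emph{cost} of $e$ is $c_e=\partial\phi(e)+s_e$.

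\paragraph{The graph.}
Every port becomes a vertex. We assign labels layer by layer and node by node, with in-ports before out-ports and the first port of a tie before the second. The ports of each ordinary node are joined into a path in label order, and the paths of layer $0$ are concatenated into a single path. These path edges have cost $0$. Each network edge joins its two ports, so the ports of ties become leaves. We have used $2m+O(WDr)\le n$ vertices of degree at most $3$. The remaining vertices are isolated and get the last labels.

Let $h(v)=v$, except that the second leaf of a tie gets the same value $h$ as the first. With $M=n^{10k+15}$, an edge $\{u,v\}$ with $u<v$ and cost $c$ gets the weight
\[
\omega(u,v)=M\,(h(v)-h(u))+c .
\]
Finally, the ID of a leaf of a tie is a fixed function of the out-port to which it is attached. The ID of every other vertex is its label. Adjacency lists are sorted by label.

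\subsection{Properties of $G_n$ and $B_n$}

W.h.p.\ all potentials have absolute value at most $nH_{-1}$, all slacks lie in $[0,2nH_0]$, and every node in layers $1,\dots,D$ has an incoming wire of level $k$. If this event fails, we substitute an arbitrary legal input. This changes the distributions by $o(1)$, and we ignore it below.

\begin{lemma}\label{lem:dij-good}
W.h.p.\ $G_n$ has a valid Dijkstra numbering.
\end{lemma}

\begin{proof}
The costs on any path sum to less than $M/4$ in absolute value. Every vertex that is not isolated can be reached from $1$ by a path with increasing labels, and on any other path the terms $M|h(v)-h(u)|$ add at least $2M$ more. Hence $\dist(v)=M(h(v)-1)+\xi(v)$, where $\xi(v)$ is the least cost of an increasing path to $v$ and $|\xi(v)|<M/4$. So only the two leaves of a tie can be in the wrong order. By induction on the layers, $\xi=\phi(u)$ at the out-ports of every ordinary node $u$. The leaves of a tie $z$ therefore have $\xi=\phi(z)$ and $\xi=\phi(z)+1$, in this order.
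\end{proof}

\begin{lemma}\label{lem:dij-far}
For an absolute constant $\eps_0>0$, w.h.p.\ $B_n$ is $\eps_0$-far from having a valid Dijkstra numbering.
\end{lemma}

\begin{proof}
Suppose that at most $\eps_0n$ edits make the numbering valid. They touch at most $8\eps_0m$ vertices. Let $\dist'$ be the new distance function. For an out-port $x$ of a node $u$ in layer $D$, let $y(x)=\dist'(x)-Mh(x)-\phi(u)$. We apply Lemma~\ref{lem:char}(iii) in two ways.
\begin{itemize}
\item If $x$ is untouched and is not the first out-port of its node, then $y(x)=y(x-1)$.
\item If both leaves of a tie are untouched and are attached to $x_1$ and $x_2$, in this order, then $y(x_1)+1\le y(x_2)$.
\end{itemize}
Let $U$ consist of the $m/2$ out-ports of layer $D$ with the smallest $y$, where equal values are ordered by label. Along the list of all $m$ out-ports, membership in $U$ changes at most $W+8\eps_0m+1\le9\eps_0m$ times. Every tie with $x_1\notin U$ and $x_2\in U$ has a touched leaf, so there are at most $8\eps_0m$ such ties.

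For a fixed set $U$ of size $m/2$, the expected number of such ties is at least $m/8$. A transposition in the last matching changes this number by at most $2$. By Azuma's inequality, it is below $m/16$ with probability at most $e^{-\gamma m}$ for an absolute constant $\gamma>0$. For small $\eps_0$ we have $8\eps_0m<m/16$, and the number of possible sets $U$ is at most $2\sum_{i\le9\eps_0m}\binom mi\le e^{\gamma m/2}$. A union bound completes the proof.
\end{proof}

\subsection{Hardness of distinguishing between good and bad labeled graphs}

A \emph{probe} names a port of an ordinary node. It returns the cost of the network edge at that port and the port at its other end. By the choice of IDs, every query can be answered with at most one probe. Fix a deterministic algorithm that probes $q$ distinct edges.

Given the past and all levels, slacks and potentials, the other end of a probed edge is uniform among the eligible free ports. It is a given ordinary node with probability at most $2/W$, and a given port of a tie with probability at most $2/m$. A tie that has been seen has at most one free port. Consequently:
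\begin{enumerate}
\item[(P)] A probe lands in a given connected explored subgraph with $x$ ordinary nodes with probability at most $2x/W$. It lands on a node seen before with probability at most $4q/W$.
\end{enumerate}

The \emph{core} of a set of network edges is its largest subset in which no node outside layer $0$ has degree one. It is obtained by \emph{pruning}, that is, by repeatedly deleting the edge at such a node. The core contains all cycles, and it can only grow when edges are added. For a set $S$ of edges with given levels, let $C_j$ be the set of its edges of level at least $j$, and let $K_j$ be the core of $C_j$. Put $K_{-1}=S$ and $S_j=C_j\cap K_{j-1}$. Since $K_j\subseteq K_{j-1}$, the set $K_j$ is also the core of $S_j$. We call $(S_0,\dots,S_k)$ the \emph{record}.

The next lemma says that the costs reveal almost nothing about the levels beyond the record.

\begin{lemma}\label{lem:mask}
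Fix a set $S$ of at most $q$ edges and their levels. Let $f(c)$ be the probability that their cost vector is $c$. There is a function $g$, depending only on the record and the family, such that $e^{-1/n}g(c)\le f(c)\le e^{1/n}g(c)$ for all $c$. If $K_k$ contains no tie edge, then $g$ is the same for both families.
\end{lemma}

\begin{proof}
Prune $S_0$ to $K_0$, then $S_1$ to $K_1$, and so on. An edge deleted from $S_j$ is \emph{pruned at stage $j$}, and it is \emph{owned} by the node of degree one at which it is deleted. A node owns at most one edge, and nodes in layer $0$ own none. Every other edge of $S$ lies in $K_k$, or in $K_i\setminus S_{i+1}$ for some $i<k$. In the latter case it is a wire of level exactly $i$, and we call it \emph{settled}. Let $g(c)$ be the probability of $c$ when the slacks of all pruned edges are replaced by $0$. This function has the stated dependence.

Fix the slacks of the pruned edges. Put $\psi=0$ on nodes that own no edge. Going through the deletions backwards, choose $\psi$ at the owner of $e$ so that $\partial\psi(e)=s_e$. This is possible because the other end of $e$ owns either no edge or one that is deleted later. For all nodes $v$ we have $|\psi(v)|\le\sum|s_e|$, where the sum is over the pruned edges. If $v$ is incident with $K_i$, the sum can be restricted to the stages greater than $i$. In particular, $\psi$ vanishes at the ends of edges in $K_k$.

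Now replace $\phi$ by $\phi+\psi$, and replace $s_e$ by $s_e-\partial\psi(e)$ for all $e\in S$. The costs and the slacks on $K_k$ do not change, and the pruned slacks become $0$. On the potentials and settled slacks this map is a translation, so it is a bijection. It moves at most $q$ potentials and at most $q$ settled slacks. It therefore changes probabilities by a factor of at most $e^\Psi$, where
\[
\Psi=3q\sum_{e\text{ pruned}}\frac{|s_e|}{H_{\stage(e)-1}} .
\]
Hence $g(c)\,\Ex e^{-\Psi}\le f(c)\le g(c)\,\Ex e^{\Psi}$. An edge of stage $j$ has level at least $j$, so $\Ex\exp(|s_e|/(2nH_j))\le 2\sqrt e<4$. Since $H_{j-1}=n^{10}H_j$, independence and Jensen's inequality give $\Ex e^\Psi\le4^{6q^2/n^9}\le e^{1/n}$. Finally, $\Ex e^{-\Psi}\ge1/\Ex e^{\Psi}$.
\end{proof}

A transcript $\tau$ of the algorithm consists of a set $S$ of edges and their cost vector $c$. It occurs exactly when the matchings contain $S$ and the costs on $S$ equal $c$. So for any assignment $\lambda$ of levels to $S$,
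\begin{equation}\label{eq:factor}
\Pr[\tau,\lambda]=\Pr[\text{the matchings contain }S]\cdot\Pr[\lambda]\cdot f(c).
\end{equation}

For the rest of this subsection the input is $G_n$. We write $C_j(t)$ and $K_j(t)$ for the sets defined by the first $t$ probes, and we omit $t$ when $t=q$. Let $\Lambda_j=\lceil8\beta^{-j}\rceil$ and $b=L^{1/20}$. A component is \emph{small} if it has at most $b$ ordinary nodes.

\begin{lemma}\label{lem:events}
W.h.p.\ all of the following hold.
\begin{enumerate}
\item[(a)] For $t\le q$ and $1\le j\le k$, every path in $C_j(t)\setminus K_{j-1}(t)$ has fewer than $\Lambda_j$ wires.
\item[(b)] For $1\le j\le k$, at most $b$ ordinary nodes can be reached from any one ordinary node by paths in $C_j$ with at most $4\Lambda_j$ wires.
\item[(c)] For $0\le j\le k$, no probe from a node whose current $C_j$-component is small closes a cycle in $C_j$.
\end{enumerate}
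\end{lemma}

\begin{proof}
(a) Fix $t$ and $j$. Condition on the first $t$ answers, on $C_0(t),\dots,C_{j-1}(t)$, and on the levels in $K_{j-1}(t)$. These determine the record. By \eqref{eq:factor} and Lemma~\ref{lem:mask}, the conditional law of the levels is within a factor $e^{2/n}$ of a product law. Under this product law, each wire of $C_{j-1}(t)\setminus K_{j-1}(t)$ has level at least $j$ with probability $n^{\beta^{j+1}-\beta^j}\le n^{-\beta^j/2}$. That edge set is a forest, so it has at most $(2q)^2$ paths. A path with at least $\Lambda_j$ wires lies in $C_j(t)$ with probability at most $e^{2/n}n^{-4}$. Sum over all paths, $t$ and $j$.

(b) Let $\ell=\lceil2/\eta\rceil$. We first show that w.h.p.\ every component of the probed tie edges has at most $\ell$ ordinary nodes. Number the nodes of layer $D$ in the order in which an out-port of theirs is first probed. A larger component yields a tree on $\ell+1$ of these numbers, together with a pair of out-ports for each tree edge that lead to a common tie. There are at most $q^{\ell+1}(\ell+1)^\ell\Delta^{2\ell}$ such descriptions. For each pair, the later of its two probes hits the required port with conditional probability at most $2/m$. The total probability is thus $q\cdot O(q\Delta/W)^\ell=q\cdot O(1/L)^\ell=o(1)$.

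By the Chernoff bound, w.h.p.\ every node has at most $8n^{\beta^{j+1}}$ wires of level at least $j$. The number of reachable ordinary nodes is then at most $\ell(1+8\ell n^{\beta^{j+1}})^{4\Lambda_j}=O(n^{36\beta})\le b$.

(c) By (P), the failure probability is at most $(k+1)q\cdot2b/W=o(1)$.
\end{proof}

The \emph{branch nodes} of $K_j$ are the nodes of degree at least $3$ in $K_j$, together with all nodes of layer $0$. They are ordinary nodes.

\begin{lemma}\label{lem:paths}
Assume (a), and let $1\le j\le k$. If no interior node of a path $P$ in $C_j$ is a branch node of $K_{j-1}$, then $P$ has at most $4\Lambda_j$ wires.
\end{lemma}

\begin{proof}
The edges of $P$ in $K_{j-1}$ form a subpath $P'$, because a segment between two core edges could be added to the core. By (a), each of the two remaining parts of $P$ has fewer than $\Lambda_j$ wires.

Suppose that $P'$ is nonempty. Its interior nodes lie outside layer $0$ and have degree exactly $2$ in $K_{j-1}$. Every earlier core $K_{j-1}(t)\subseteq K_{j-1}$ therefore contains all edges of $P'$ or none of them. Let $t$ be the first time at which it contains all. Apart from the edge of the $t$th probe, $P'$ lies in $C_j(t-1)\setminus K_{j-1}(t-1)$. By (a), $P'$ has fewer than $2\Lambda_j$ wires.
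\end{proof}

\begin{lemma}\label{lem:notie}
W.h.p.\ $K_k$ contains no tie edge.
\end{lemma}

\begin{proof}
Let $A_0$ be the set of ordinary nodes incident with probed edges. For $j\ge1$, let $A_j$ be the set of ordinary nodes in layers $\ge2jL$ whose $C_j$-component contains a branch node of $K_{j-1}$.

Assume (a)--(c), and let $j\ge1$. A component of $C_j$ without a branch node of $K_{j-1}$ is small, by Lemma~\ref{lem:paths} and (b). It is then a tree by (c). As it avoids layer $0$, it has no edge of $K_j$. We obtain the following statement, which is trivial for $j=0$.
\begin{enumerate}
\item[($*$)] An ordinary node in a layer $\ge2jL$ belongs to $A_j$ if it is incident with $K_j$, or if its $C_j$-component is not small.
\end{enumerate}

Put $a_j=2qL^{-j/2}$. We show by induction that w.h.p.\ $|A_j|\le a_j$. This holds for $j=0$. Suppose that it holds for some $j<k$.

Call a probe \emph{heavy} if it is made from a node in a layer $\ge2jL$ whose current $C_j$-component is not small. This is determined by the past and the levels. By (P), the expected number of probes that land on a node seen before, among the first $\lfloor2\Delta a_j\rfloor$ heavy probes, is at most $2\Delta a_j\cdot4q/W\le8a_j/L$. By Markov's inequality, this number is w.h.p.\ at most $a_jL^{-9/10}$. A node has at most $2\Delta$ ports, so by ($*$) there are no further heavy probes.

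Choose a layer $i$ with $2jL\le i<(2j+1)L$ that contains at most $a_j/L$ nodes of $A_j$. Let $K'$ be the part of $K_j$ inside the layers $\ge i$. Its nodes of degree one lie in layer $i$, so by ($*$) there are at most $a_j/L$ of them. Insert the edges of $K'$ in the order in which they were probed. By (c), an edge that closes a cycle comes from a heavy probe, and this probe landed on a node seen before. So the cycle rank of $K'$ is at most $a_jL^{-9/10}$.

In any multigraph, the number of nodes of degree at least $3$ is at most the number of nodes of degree one plus twice the cycle rank. Hence $K_j$ has at most $3a_jL^{-9/10}$ branch nodes in layers $>i$.

By Lemma~\ref{lem:paths}, every node of $A_{j+1}$ is joined to a branch node of $K_j$ by a path in $C_{j+1}$ with at most $4\Lambda_{j+1}\le L$ wires. This branch node lies in a layer $\ge(2j+1)L>i$. Now (b) gives $|A_{j+1}|\le3ba_jL^{-9/10}\le a_{j+1}$, which completes the induction.

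Since $a_k<1$, the set $A_k$ is empty. By ($*$), no node of layer $D=2kL$ is incident with $K_k$.
\end{proof}

\subsection{Hardness of testing Dijkstra numbering (proof of Theorem~\ref{thm:dij})}

Consider the pairs $(\tau,\lambda)$ for which $K_k$ contains no tie edge. By Lemma~\ref{lem:notie}, they have total probability $1-o(1)$ under $G_n$. By \eqref{eq:factor} and Lemma~\ref{lem:mask}, each of them is at least $e^{-2/n}$ times as likely under $B_n$ as under $G_n$. The two transcript distributions are therefore at total variation distance $o(1)$. The same then holds for randomized algorithms with at most $q$ queries. By Lemmas~\ref{lem:dij-good} and~\ref{lem:dij-far}, no such algorithm is an $\eps_0$-tester. Take $\eta=\delta/20$. \qed

\section{Testing BFS and Prim numberings requires $n^{1/2-o(1)}$ queries}\label{sec:bfs-lb}

\begin{theorem}\label{thm:bfs-lb}
For every $\delta>0$, every $\frac1{100}$-tester for BFS, LexBFS or Prim numberings makes $\Omega(n^{1/2-\delta})$ queries. This holds for forests of maximum degree $3$.
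\end{theorem}

\subsection{Construction of good and bad random labeled graphs}

We reuse letters from Section~\ref{sec:dij} with new meanings. Fix an integer $k\ge3$ and put
\[
\rho=\lfloor n^{1/(2k)}\rfloor,\qquad q=\rho^{k-2},\qquad T_j=\rho^{k-j}\quad(1\le j\le k).
\]
The main part of the graph consists of \emph{rows} $1,\dots,D$ of equal width, labeled row by row from left to right. The vertices are divided among \emph{strands}. A strand has one vertex or two consecutive vertices in each row. Its leftmost vertex in a row is joined to all its vertices in the next row.

\paragraph{Lanes.}
A \emph{lane} has width $w_0=8$ and consists of six strands $\texttt a,\dots,\texttt f$, in one of two arrangements.
\begin{center}
\begin{tabular}{lcc}
& good & bad\\\hline
even rows & \texttt{a e b b c c f d} & \texttt{e f a b b c c d}\\
odd rows & \texttt{a a e b c f d d} & \texttt{f e a a b c d d}
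\end{tabular}
\end{center}
In the good arrangement the strands keep their order. In the bad one, \texttt e and \texttt f cross between any two consecutive rows. However, passing from good to bad only translates each strand by a constant \emph{offset}. For $\texttt a,\dots,\texttt f$ the offsets are $2,1,1,0,-1,-5$.

\paragraph{Groups and shifts.}
A $0$-group is a lane. For $1\le j\le k$, let $X_j=\lfloor\rho w_{j-1}/(3k)\rfloor$. A \emph{$j$-group} consists of a left pad, then $\rho$ consecutive $(j-1)$-groups, then a right pad. Each pad has $X_j$ strands. In each row the group has a \emph{shift} $x\in\{0,\dots,X_j\}$. The first $x$ strands of the left pad and the first $X_j-x$ strands of the right pad have two vertices in this row, and the other pad strands have one. The group thus has the fixed width $w_j=\rho w_{j-1}+3X_j\le22\rho^j$, and changing $x$ translates all its subgroups together. The rows are filled by a single $k$-group.

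Divide the rows into consecutive blocks of $T_j$ rows. A \emph{$j$-cell} is a $j$-group restricted to one such block. The shift is constant on each cell. Different cells have independent shifts, with
\[
\Pr[x]\propto e^{-|x-X_j/2|/\theta_j},\qquad\text{where }\theta_j=X_j/\log^2n .
\]

\paragraph{The graphs.}
Before row $1$ we put a fixed \emph{top tree}, labeled level by level. Its last level has one vertex for each strand, in the order of row $1$, and this vertex is joined to the vertices of that strand in row $1$. Each earlier level is obtained by giving consecutive pairs of vertices a common parent; a last unpaired vertex gets its own parent. Let $D$ be the largest multiple of $2T_1$ for which we use at most $n$ vertices. Then $D=\Theta(\rho^k)$. The remaining $o(n)$ vertices are isolated and come last.

In $G_n$ all lanes are good. In $B_n$ all lanes are good in the rows $\le D/2$ and bad in the rows $>D/2$. IDs are assigned by a uniformly random bijection, and adjacency lists are sorted by label. For Prim we use the weights $\omega(u,v)=\min\{u,v\}$, which reveal nothing beyond the labels.

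\subsection{Properties of $G_n$ and $B_n$}

\begin{lemma}\label{lem:bfs-prop}
For each of BFS, LexBFS and Prim, $G_n$ has a valid numbering and $B_n$ is $\frac1{100}$-far from having one.
\end{lemma}

\begin{proof}
In $G_n$ the function $p$ is nondecreasing, and every vertex has at most one smaller neighbor. So the three traversals accept the numbering.

In $B_n$, take any lane and any row $>D/2+1$. The vertices $v<w$ of the strands \texttt e and \texttt f satisfy $p(w)<p(v)<v$, so they also form a Prim conflict. This pair violates all three rules unless one of its vertices is touched. There are $\rho^k(D/2-1)\ge(1-o(1))n/44$ disjoint pairs of this kind, and an edit touches two vertices.
\end{proof}

\subsection{Hardness of distinguishing between good and bad labeled graphs}

We give the algorithm the following operations.
\begin{enumerate}
\item \emph{Draw} a uniformly random vertex and learn its label. If it lies in a row, a new \emph{walker} starts on its strand in this row.
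\item \emph{Start} a walker in row $1$ on a strand chosen by the algorithm.
\item \emph{Extend} the interval of rows visited by a walker by one row, up or down.
\end{enumerate}
Whenever a walker enters a row, the algorithm learns the labels of its strand in that row. In row $1$ it also learns which strand this is.

W.h.p., $q$ operations simulate a tester with $q/10$ queries. Indeed, we can assign IDs as they are needed. A query about a new ID concerns a uniformly random vertex that has no ID yet, and finding one takes $1+o(1)$ draws on average. Finding the neighbors of a known vertex takes at most two further operations.

Fix a deterministic algorithm with $q$ operations. \emph{Time $t$} is the moment after $t$ operations. We choose $q$ independent \emph{samples} in advance, and the $i$th draw uses the $i$th sample. A sample is recorded in a way that depends neither on the shifts nor on the family:
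\begin{itemize}
\item a lane vertex by its row, its lane, its strand, and its index within the strand;
\item a pad vertex by its row, its group, and its index among the $3X_j$ pad vertices of that group;
\item any other vertex by its label.
\end{itemize}
An \emph{outcome} $\sigma$ consists of all shifts and all samples. It has the same distribution in both families. We call $\sigma$ \emph{typical} if the shift of every $j$-cell lies in $[X_j/4,3X_j/4]$ and, for all $1\le j<k$, every $(j+1)$-group has at most $\log n$ samples in any $8T_j$ consecutive rows. The expected number of samples in such a region is $O(qT_jw_{j+1}/n)=O(1/\rho)$. So $\sigma$ is typical with probability $1-O(n^{-2})$.

A sample is \emph{tracked} if it lies in a lane and in a row $>D/4$. Its \emph{$j$-box} consists of its $j$-cell and the preceding and following $j$-cells of the same group. A tracked sample that has been drawn is \emph{$j$-shielded} at a given time if its walker has been extended fewer than $T_j$ times and no other walker has visited its $j$-box. The walker has then stayed inside the box. This gives the following fact.

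\begin{fact}\label{fact:comp}
Let a sample be $j$-shielded at time $t$. Suppose that its strand is displaced within its $j$-group by an amount that is constant on each $j$-cell. Subtract this amount from the shifts of the at most three $j$-cells that its walker has visited. If the shifts stay in range, this restores all answers to the walker up to time $t$, and it affects no answer to another walker up to time $t$.
\end{fact}

Let $V_j(t)$ be the set of tracked samples that have been drawn by time $t$ and are not $j'$-shielded for any $j'\ge j$. These sets grow with $t$. Write $V_j=V_j(q)$.

\begin{lemma}\label{lem:shield}
On input $G_n$, we have $\Ex|V_j|\le(\log n)^{O(k)}\,q/T_j$ for $1\le j\le k$.
\end{lemma}

\begin{proof}
For $j=k$ this is trivial, so let $j<k$. Call a walker \emph{long} if it is extended at least $T_j$ times. There are at most $q/T_j$ long walkers, and together they visit at most $3q/T_j$ $j$-cells. In a typical outcome, each $j$-cell belongs to the $j$-boxes of at most $\log n$ samples.

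Call a tracked sample \emph{crowded} if another sample lies in its $j$-group at most $3T_j$ rows away. Walkers started by operation~2 stay in the first $q$ rows, so they reach no box. Hence, if another walker that is not long visits the $j$-box of a sample, then the sample is crowded. Since $V_j\subseteq V_{j+1}$, typical outcomes satisfy
\begin{equation}\label{eq:rec}
|V_j|\le4\log n\cdot q/T_j+|\{s\in V_{j+1}:s\text{ is crowded}\}| .
\end{equation}

Fix $i$ and $t$. Let $s$ be the $i$th sample, and let $\mathcal E$ be the event that $s$ enters $V_{j+1}(\cdot)$ at time $t$. We claim that
\begin{equation}\label{eq:switch}
\Pr[\mathcal E,\ \sigma\text{ typical},\ s\text{ crowded}]\le O(\log^4n/\rho)\cdot\Pr[\mathcal E].
\end{equation}
Let $\mu=\lfloor\rho/\log^3n\rfloor$. Divide the subgroups of every $(j+1)$-group into \emph{bands} of between $\mu$ and $2\mu$ consecutive $j$-groups. Take an outcome $\sigma$ in the event on the left of \eqref{eq:switch}. For each $j$-group $\gamma$ in the band of $s$, we define an outcome $\sigma^\gamma$ by moving $s$ to the corresponding vertex of $\gamma$ and compensating as follows.

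If $s$ is drawn at time $t$, no compensation is needed. Otherwise, let $j'>j$ be the largest index for which $s$ is $j'$-shielded at time $t-1$. The move displaces the strand by at most $2\mu w_j\le\theta_{j'}$. The displacement depends only on shifts of cells of index at most $j$, so it is constant on $j'$-cells. We compensate by Fact~\ref{fact:comp}. The shifts stay in range because $\sigma$ is typical, and $\Pr[\sigma^\gamma]\ge e^{-3}\Pr[\sigma]$.

The first $t-1$ answers are the same in $\sigma$ and $\sigma^\gamma$, and therefore so are the first $t$ operations. Being shielded at an index greater than $j$ depends only on the operations, the rows of the samples, and their groups of index greater than $j$. So $\sigma^\gamma\in\mathcal E$, with the same value of $j'$.

It follows that $\sigma$ is determined by $\sigma^\gamma$ and the original $j$-group of $s$. That group lies in the same band and contains another sample at most $3T_j$ rows away from $s$. The other samples have not changed and $\sigma$ is typical, so at most $\log n$ groups are possible. Thus each $\sigma$ has at least $\mu$ images in $\mathcal E$, and each image comes from at most $\log n$ outcomes $\sigma$. This proves \eqref{eq:switch}.

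Summing \eqref{eq:switch} over $i$ and $t$, and using \eqref{eq:rec}, we get
\[
\Ex|V_j|\le4\log n\cdot q/T_j+O(\log^4n/\rho)\,\Ex|V_{j+1}|+O(1/n).
\]
Since $T_j=\rho T_{j+1}$, the lemma follows by downward induction on $j$.
\end{proof}

\subsection{Hardness of testing BFS numbering (proof of Theorem~\ref{thm:bfs-lb})}

Run the algorithm on $G_n$. Since $q/T_1=1/\rho$, Lemma~\ref{lem:shield} shows that w.h.p.\ $V_1$ is empty. For a drawn tracked sample $s\notin V_1$, let $j(s)$ be the largest index at which it is shielded at the end. Let $\Sigma=\sum_s1/\theta_{j(s)}$, summed over these samples. If $j(s)<k$ then $s\in V_{j(s)+1}$, so
\[
\Ex\Sigma\le\frac q{\theta_k}+\sum_{j<k}\frac{\Ex|V_{j+1}|}{\theta_j}\le\frac{(\log n)^{O(k)}}{\rho}.
\]
Hence w.h.p.\ the outcome $\sigma$ is typical, $V_1$ is empty, and $\Sigma\le\rho^{-1/2}$.

Given such an outcome, we construct an outcome $\sigma'$ that produces the same transcript on $B_n$. Passing to $B_n$ moves only lane strands in rows $>D/2$, and only walkers of tracked samples can see these. For each drawn tracked sample $s$, consider the $j(s)$-cells in rows $>D/2$ that its walker has visited. We subtract the offset of its strand from their shifts. No cell straddles the boundary after row $D/2$, and no cell is changed for two samples. By Fact~\ref{fact:comp}, all answers are preserved.

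The transcript and the samples determine which cells were changed and by how much, so the map $\sigma\mapsto\sigma'$ is injective. Offsets have absolute value at most $5$, so $\Pr[\sigma']\ge e^{-15\Sigma}\Pr[\sigma]=(1-o(1))\Pr[\sigma]$. The two transcript distributions are therefore at total variation distance $o(1)$. By Lemma~\ref{lem:bfs-prop}, every tester needs $\Omega(q)=\Omega(n^{1/2-1/k})$ queries. Take $k\ge1/\delta$. \qed

\section{Testing BFS and Prim numberings with $O(\sqrt n)$ queries}\label{sec:ub}

\begin{theorem}\label{thm:ub}
For every constant $d\ge3$ and every $0<\eps<1$, there are $\eps$-testers with one-sided error that make
\begin{enumerate}
\item[(i)] $O(\sqrt{n/\eps})$ queries for BFS numberings,
\item[(ii)] $O(\sqrt{n\log(2/\eps)/\eps})$ queries for Prim numberings,
\item[(iii)] $O(\sqrt{n/\eps})$ queries for LexBFS numberings, and $O(n^{1/3}/\eps)$ queries for LexDFS numberings.
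\end{enumerate}
\end{theorem}

We may assume $\eps\ge1/n$, since otherwise we can read the whole graph. We use the standard birthday bound: given $\mu\ge1$ disjoint pairs of vertices, $O(n/\sqrt\mu)$ uniform samples contain both vertices of some pair with probability at least $9/10$.

\subsection{BFS}

The monotonicity of $p$ is not enough for a tester. If many consecutive vertices have the maximum number of children, there is no room to attach one more child among them, so a single defect can force many edits. We introduce a second function that accounts for the available room.

Call a non-root $v$ a \emph{child} of $p(v)$. Let $c=d-1\ge2$. A non-root has at most $c$ children, and a root has at most $c+1$. Define
\[
s(v)=\begin{cases}c(v-1)-1&\text{if $v$ is a root,}\\ c\,p(v)-|\{w>v:w\text{ is a child of }p(v)\}|&\text{otherwise,}\end{cases}
\qquad g(v)=s(v)-v .
\]
Both $p(v)$ and $g(v)$ can be computed with $O(d^2)$ queries. Note that $s(v)\le c(v-1)$ and $g(1)=-2$.

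\begin{lemma}\label{lem:gmono}
If the numbering is valid for BFS, then $g$ is nondecreasing.
\end{lemma}

\begin{proof}
We show that $s(v+1)>s(v)$.
\begin{itemize}
\item If $v+1$ is a root, then $s(v+1)=cv-1>c(v-1)\ge s(v)$.
\item If $v$ is a root and $v+1$ is not, then $p(v+1)=v$. So $s(v+1)\ge cv-c>s(v)$.
\item If $v$ and $v+1$ are children of the same vertex, then $s(v+1)=s(v)+1$.
\item Otherwise neither is a root, and $p(v)<u:=p(v+1)\le v$. Then $p(u)\le p(v)<u$, so $u$ is not a root. Hence $s(v+1)\ge cu-(c-1)>c\,p(v)\ge s(v)$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:bfs-fix}
If $p$ and $g$ are both nondecreasing on a set $U$ that contains $1$, then $O(d^2(n-|U|))$ edits make the numbering valid for BFS while keeping all degrees at most $d$.
\end{lemma}

\begin{proof}
Let $s'(v)=v+g(u)$, where $u$ is the largest element of $U$ with $u\le v$. Then $s'$ is strictly increasing, it agrees with $s$ on $U$, and $s'(v)\le c(v-1)$. Let $R$ be the set of roots in $U$, and define
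\[
p'(v)=\begin{cases}v&\text{if }v\in R,\\ v-1&\text{if }v\notin R\text{ and }v-1\in R,\\ \lceil s'(v)/c\rceil&\text{otherwise.}\end{cases}
\]
We have $p'(v)<v$ outside $R$. If $r\in R$ and $v\ge r+2$, then $s'(v)>c(r-1)$. Hence $p'(v)\ge r$ for all $v\ge r$. It follows that $p'\ge1$ and that $p'$ is nondecreasing. Under $p'$ a vertex has at most $c$ children, plus one if it lies in $R$. So the edges $\{p'(v),v\}$ for $v\notin R$ form a forest $F$ of maximum degree at most $d$.

We claim that $p'(v)=p(v)$ whenever $v$ and $p(v)$ lie in $U$. This is clear if $v$ is a root, so assume it is not. If $v-1\in R$, then $p(v)\ge p(v-1)=v-1$, and the claim holds. Otherwise $p'(v)=\lceil s(v)/c\rceil$. This equals $p(v)$ unless $u=p(v)$ has $c$ children larger than $v$. In that case $u\in R$ and $s(v)=s(u)+1$. Then $g(u)\le g(v)$ forces $v=u+1$, contradicting $v-1\notin R$.

Thus $p'$ differs from $p$ on at most $(d+1)(n-|U|)$ vertices. For each such vertex $v$, delete its edges to smaller vertices and insert $\{p'(v),v\}$. Then, at both ends of every inserted edge, delete all edges outside $F$. The new graph has maximum degree at most $d$, and its function $p$ is $p'$. Apply Lemma~\ref{lem:char}(i).
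\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}(i)]
Sample $O(\sqrt{n/\eps})$ vertices. Reject if some sample has $g(v)<-2$, or if two samples $v<w$ have $p(v)>p(w)$ or $g(v)>g(w)$. Valid inputs are accepted by Lemmas~\ref{lem:char} and~\ref{lem:gmono}.

For an $\eps$-far input, remove the vertices with $g(v)<-2$, and then a maximal set of disjoint rejecting pairs. The remaining set satisfies the hypothesis of Lemma~\ref{lem:bfs-fix}. So we have removed $\Omega(\eps n)$ single vertices or $\Omega(\eps n)$ disjoint pairs. In either case the tester rejects with probability at least $2/3$.
\end{proof}

\subsection{Prim}

\begin{lemma}\label{lem:prim-fix}
Suppose that a set $X_0$ meets every Prim conflict. For every integer $h\ge0$, the numbering can be made valid for Prim with $O(d^2(h+1)|X_0|+d\,2^{-h}n)$ edits while keeping all degrees at most $d$.
\end{lemma}

\begin{proof}
For each non-root $v$, fix an edge of weight $\kappa(v)$ to a smaller vertex. We call it the \emph{key edge} of $v$, and in this proof we call $v$ a child of its other end. Let $X$ consist of $X_0$ and all children of roots in $X_0$. Independently, each vertex $x$ with at least two children picks one of them, $f(x)$, uniformly at random. Let $Y$ be the smallest superset of $X$ such that $x+1\in Y$ implies $f(x)\in Y$ whenever $f(x)$ is defined.

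For each $y\in Y\setminus\{1\}$, delete its edges to smaller vertices and insert $\{y-1,y\}$ with weight $1$. At both ends of every inserted edge, delete all old edges that are not key edges. This takes $O(d|Y|)$ edits.

\emph{Validity.} A vertex $y\in Y\setminus\{1\}$ now has $\kappa(y)=1$ and $N^-(y)=\{y-1\}$, so it is in no conflict. Neither is vertex $1$. Vertices outside $Y$ keep their key edges and gain no edge to a smaller vertex. A conflict between two of them would be an old conflict that misses $X_0$.

\emph{Degrees.} Let $x$ be an end of an inserted edge. If $x$ is a former root in $Y$, then $x\in X_0$ and all its children lie in $Y$, so its degree is at most $2$. Otherwise $x$ has one edge to a smaller vertex if it had any before, and none if not. It also has the key edges of its children outside $Y$, and the edge $\{x,x+1\}$ if $x+1\in Y$. In the last case, either the child $f(x)$ lies in $Y$, or $x$ has at most one child and degree at most $3$. So its degree is at most $d$.

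\emph{Size of $Y$.} For each $x$ with at least two children, draw an arc from $x+1$ to every child of $x$, and call the arc to $f(x)$ \emph{chosen}. Every vertex has at most one incoming arc. So a vertex $y$ lies in $Y$ only if all arcs on the unique shortest path from $X$ to $y$ are chosen. If this path has more than $h$ arcs, that has probability at most $2^{-h}$. On the other hand, paths of at most $h$ chosen arcs reach at most $(h+1)|X|$ vertices. Hence $\Ex|Y|\le(h+1)(d+1)|X_0|+2^{-h}n$, and some choice of $f$ attains this bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}(ii)]
Sample vertices, read their incident edges and the labels of their neighbors, and reject if two samples form a Prim conflict. For an $\eps$-far input, apply Lemma~\ref{lem:prim-fix} to the vertices of a maximal set of disjoint conflicts, with $h=\lceil\log_2(1/\eps)\rceil+O(1)$. It shows that there are $\Omega(\eps n/\log(2/\eps))$ disjoint conflicts. The birthday bound finishes the proof.
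\end{proof}

\subsection{The lexicographic searches}\label{sec:lex}

For LexBFS or LexDFS, a \emph{violation} is a pair $v<w$ such that $w$ beats $v$ in step $v$. This compares the sets $N^-(w)\cap[v-1]$ and $N^-(v)$. The numbering is valid exactly when there is no violation. Call a vertex $u$ \emph{defective} if two of its larger neighbors form a violation. This can be checked with $O(d^2)$ queries.

\begin{lemma}\label{lem:lex}
Suppose that the numbering is valid for BFS (respectively, DFS), and let $X$ be the set of defective vertices. Then $d^2|X|$ deletions suffice to make it valid for LexBFS (respectively, LexDFS).
\end{lemma}

\begin{proof}
In a BFS numbering, the vertices of a violation have the same value of $p$. For each child $w$ of a vertex in $X$, delete all its edges to smaller vertices except $\{p(w),w\}$. This preserves $p$ and leaves no violation.

For DFS, let $A^*$ denote the set $A$ with all elements below $\max(A\cap X)$ removed, and let $A^*=A$ if $A\cap X$ is empty. Delete edges so that every set $N^-(w)$ becomes $N^-(w)^*$. Consider $v<w$, and put $A=N^-(w)\cap[v-1]$ and $B=N^-(v)$ in the original graph. In step $v$ we now compare either $\emptyset$ or $A^*$ with $B^*$. The empty set beats nothing, and the case $A=B$ is trivial.

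If $A$ beats $B$, then the DFS rule gives $\max A=\max B$. This vertex is defective, so $A^*=B^*$. Otherwise $z=\max(A\triangle B)$ lies in $B$. If $A\cap B\cap X$ has an element larger than $z$, then again $A^*=B^*$. If not, then $A^*$ and $B^*$ agree above $z$, and $z\in B^*\setminus A^*$. In no case does $A^*$ beat $B^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}(iii)]
Let $\eps'=\eps/(10d^3)$. Run the BFS tester, or the one-sided DFS tester of \cite{CSW25} with its $O(n^{1/3}/\eps')$ queries, with parameter $\eps'$. In addition, sample $O(1/\eps')$ vertices and reject if one is defective. Valid inputs are accepted.

Suppose that the input has at most $\eps'n$ defective vertices, and that at most $\eps'n$ edits make it valid for BFS or DFS, respectively. The edited graph has at most $(2d+3)\eps'n$ defective vertices. By Lemma~\ref{lem:lex}, the input is then not $\eps$-far. So every $\eps$-far input is rejected by one of the two tests with probability at least $2/3$.
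\end{proof}

The good instances in the $\Omega(n^{1/3})$ lower bound of \cite{CSW25} are trees, on which DFS and LexDFS numberings coincide. Their bad instances are far from valid for DFS, and hence for LexDFS. So that lower bound applies to LexDFS as well.

\section{Conclusions}

We have determined the exponent of the query complexity of testing each of the standard traversal numberings. It is $1/3$ for DFS and LexDFS, $1/2$ for BFS, LexBFS and Prim, and $1$ for Dijkstra.

Our bounds leave factors of $n^{o(1)}$ open. In particular, we do not know whether Dijkstra numberings can be tested with $o(n)$ queries, or whether BFS numberings require $\Omega(\sqrt n)$. Theorem~\ref{thm:dij} uses polynomially large weights, and it would be interesting to know the exponent for bounded weights. With unit weights, this asks for the complexity of testing whether the vertices are sorted by their distance from the source.

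\end{document}
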